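\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\setlist[enumerate,2]{label={\upshape(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Ext}{Ext}
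\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dimv}{\underline{dim}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\ice}{\mathsf{ice}}
\DeclareMathOperator{\icep}{\mathsf{ice_p}}
\DeclareMathOperator{\rigid}{\mathsf{rigid}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\ccok}{\mathsf{cok}}

\numberwithin{equation}{section}

\begin{document}
\title[Rigid modules and ICE-closed subcategories via perpendicular categories]{Rigid modules and ICE-closed subcategories\\ via perpendicular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short and self-contained proof of Enomoto's bijection between basic rigid modules and ICE-closed subcategories with enough $\Ext$-projectives over a hereditary artin algebra. We describe the subcategory attached to a rigid module by vanishing conditions, from which its closure properties can be read off. The same description shows that it is a torsion class in a wide subcategory, and yields the inverse map. No result from tilting theory or on exceptional sequences is used.
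\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Several classes of subcategories of the module category $\modu\Lambda$ of an artin algebra $\Lambda$ are parametrized by their $\Ext$-projective objects. For functorially finite torsion classes, this is due to Ingalls and Thomas \cite{IT} in the hereditary case and to Adachi, Iyama and Reiten \cite{AIR} in general. Enomoto \cite{En} considered the \emph{ICE-closed} subcategories, those closed under images, cokernels and extensions, and proved the following result. Here $\ccok U$ consists of the cokernels of maps in $\add U$.

\begin{theoremi}[Enomoto; see Theorem \ref{thm:main}]\label{thm:A}
  Over a hereditary artin algebra $\Lambda$, the assignment $U \mapsto \ccok U$ is a bijection from the first of the following sets to the second.
  \begin{enumerate}
    \item Basic rigid $\Lambda$-modules, up to isomorphism.
    \item ICE-closed subcategories of $\modu\Lambda$ with enough $\Ext$-projectives.
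  \end{enumerate}
  Its inverse takes the basic $\Ext$-progenerator. If $\Lambda$ is representation-finite, then every subcategory closed under cokernels and extensions belongs to {\upshape(2)}, and the members of {\upshape(2)} are exactly the torsion classes in wide subcategories.
\end{theoremi}

The main difficulty is that $\ccok U$ is defined by presentations, so that its closure properties are not apparent. Two proofs are given in \cite{En}. The first shows that $\add U$ is closed under images, and combines this with a result of Auslander and Reiten \cite{AR} and a pullback argument. The second uses exceptional sequences to identify the wide subcategory generated by $U$ with the module category of another hereditary algebra, and applies tilting theory there. To construct the inverse map, both rely on the Bongartz completion and on the count of the summands of a tilting module. The bijection was later recovered from more general classifications \cite{ES,HNW,Uc}.

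Our proof goes in the opposite direction. We start from the subcategory
\[
  \CC_U := \{ X \in {}^\perp(U^\perp) \mid \Ext^1(U,X) = 0 \},
\]
where $\perp$ stands for the vanishing of both $\Hom$ and $\Ext^1$. This is the intersection of a wide subcategory and a torsion class, so it is ICE-closed from the outset. A single approximation then shows $\CC_U = \ccok U$. Since membership in $\CC_U$ can be tested with the Euler form, the inverse map also comes from this description. We use only long exact sequences, the five lemma, the Jordan--H\"older and Krull--Schmidt theorems and, in the representation-finite case, the nilpotency of the radical of an artin algebra.

The individual techniques are classical, and the category ${}^\perp(U^\perp)$ already occurs in the second proof in \cite{En}. Our contribution is the observation that, once $\CC_U$ is taken as the definition, no structure theory for this category is needed.

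\begin{org}
  Section \ref{sec:2} fixes the terminology and states the theorem in full. The whole proof is in Section \ref{sec:3}. Section \ref{sec:4} compares it with earlier work and records where the ideas come from.
\end{org}

\begin{conv}
  We fix an artin algebra $\Lambda$ over a commutative artinian ring $R$, and write $\ell$ for length over $R$. A module is an object of $\modu\Lambda$, that is, a finitely generated right $\Lambda$-module, and $\Hom$ and $\Ext^1$ are taken over $\Lambda$. As in \cite{En}, a \emph{subcategory} is full and closed under isomorphisms, finite direct sums and direct summands. The smallest subcategory containing $M$ is $\add M$. We write $|M|$ for the number of indecomposables in $\add M$ up to isomorphism, and call $M$ \emph{basic} if no indecomposable occurs twice in its decomposition. The \emph{dimension vector} $\dimv M \in \mathbb{Q}^{|\Lambda|}$ lists the multiplicities of the composition factors of $M$.
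\end{conv}

\section{Definitions and statement of the theorem}\label{sec:2}
Our terminology is that of \cite{En}. A module $U$ is \emph{rigid} when $\Ext^1(U,U)=0$.

\begin{definition}
  A subcategory $\CC$ of $\modu\Lambda$ is called
  \begin{enumerate}
    \item \emph{CE-closed} if it is closed under extensions and under cokernels of maps in $\CC$;
    \item \emph{ICE-closed} if it is CE-closed and closed under images of maps in $\CC$;
    \item \emph{wide} if it is CE-closed and closed under kernels of maps in $\CC$;
    \item a \emph{torsion class in} a wide subcategory $\WW$ if $\CC\subseteq\WW$, and $\CC$ is closed under extensions and under those quotients which lie in $\WW$.
  \end{enumerate}
\end{definition}
A torsion class in a wide subcategory $\WW$ is ICE-closed. Indeed, the image and the cokernel of a map $X \to X'$ in it lie in $\WW$, and they are quotients of $X$ and $X'$ respectively.

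\begin{definition}
  For an extension-closed subcategory $\CC$, we use the following terms.
  \begin{enumerate}
    \item The \emph{$\Ext$-projective} objects of $\CC$ are the $P\in\CC$ with $\Ext^1(P,\CC)=0$. They form a subcategory $\PP(\CC)$.
    \item We say that $\CC$ has \emph{enough $\Ext$-projectives} when each $X\in\CC$ is the target of a surjection from an object of $\PP(\CC)$ whose kernel lies in $\CC$.
    \item If in addition $\PP(\CC)=\add U$, then $U$ is an \emph{$\Ext$-progenerator} of $\CC$. In this case there is a basic one, unique up to isomorphism, which we call $P(\CC)$.
  \end{enumerate}
\end{definition}

We write $\rigid\Lambda$ and $\icep\Lambda$ for the sets (1) and (2) in Theorem \ref{thm:A}, and $\ice\Lambda$ for the set of all ICE-closed subcategories. The following statement contains \cite[Theorem 2.3]{En} and Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
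  Suppose that $\Lambda$ is hereditary.
  \begin{enumerate}
    \item The maps $\ccok\colon \rigid\Lambda \to \icep\Lambda$ and $P\colon\icep\Lambda\to\rigid\Lambda$ are well defined and mutually inverse.
    \item Every CE-closed subcategory with enough $\Ext$-projectives is a torsion class in a wide subcategory, and hence belongs to $\icep\Lambda$.
    \item If $\Lambda$ is representation-finite, then $\icep\Lambda=\ice\Lambda$, and the CE-closed subcategories, the ICE-closed subcategories and the torsion classes in wide subcategories are the same.
  \end{enumerate}
\end{theorem}

\section{Proof of the theorem}\label{sec:3}
\emph{From now on $\Lambda$ is hereditary.} For a module $U$ and a class $\YY$ of modules, put
\begin{align*}
  \TT_U &:= \{ X \mid \Ext^1(U,X)=0 \}, \\
  U^\perp &:= \{ Y \mid \Hom(U,Y)=0=\Ext^1(U,Y) \}, \\
  {}^\perp\YY &:= \{ X \mid \Hom(X,Y)=0=\Ext^1(X,Y) \text{ for all } Y\in\YY \}.
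\end{align*}
The \emph{Euler form} is $\la X,Y\ra := \ell\Hom(X,Y)-\ell\Ext^1(X,Y)$. The hereditary hypothesis enters the proof only through three standard facts.

\begin{lemma}\label{lem:basic}
  Let $U$ and $Y$ be modules and $\YY$ a class of modules.
  \begin{enumerate}
    \item $\TT_U$ is closed under quotients and extensions.
    \item ${}^\perp\YY$ is a wide subcategory.
    \item $\la X,Y\ra$ is a linear function of $\dimv X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The functor $\Ext^1(U,-)$ is right exact, as $\Ext^2$ vanishes.

  (2), (3) An injective resolution $0\to Y\to I^0\to I^1\to 0$ gives an exact sequence
  \[
    0 \to \Hom(X,Y) \to \Hom(X,I^0) \xrightarrow{\ d_X\ } \Hom(X,I^1) \to \Ext^1(X,Y) \to 0,
  \]
  natural in $X$, whose two middle terms are exact functors of $X$. By the five lemma, the modules $X$ for which $d_X$ is bijective are closed under kernels, cokernels and extensions. Intersecting over $Y\in\YY$ gives (2). Also $\la X,Y\ra=\ell\Hom(X,I^0)-\ell\Hom(X,I^1)$ is additive on short exact sequences in $X$, which gives (3).
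\end{proof}

The next proposition is the main step, and provides the map $\ccok$.

\begin{proposition}\label{prop:cok}
  For a rigid module $U$ we have
  \[
    \ccok U = {}^\perp(U^\perp)\cap\TT_U.
  \]
  This is a torsion class in the wide subcategory ${}^\perp(U^\perp)$, and $U$ is an $\Ext$-progenerator of it.
\end{proposition}
\begin{proof}
  Put $\CC_U:={}^\perp(U^\perp)\cap\TT_U$. By Lemma \ref{lem:basic}, it is a torsion class in the wide subcategory ${}^\perp(U^\perp)$, hence ICE-closed. It contains $U$, so it contains $\ccok U$, and $U$ is $\Ext$-projective in it by definition.

  Let $X\in\CC_U$. Choose $f\colon U^n\to X$ whose components generate the $R$-module $\Hom(U,X)$, so that every map $U\to X$ factors through $f$. Put $I:=\im f$. Both $I$ and $X/I$ lie in $\TT_U$, being quotients of $U^n$ and $X$. In the exact sequence
  \[
    \Hom(U,I)\to\Hom(U,X)\to\Hom(U,X/I)\to\Ext^1(U,I)=0
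  \]
  the first map is surjective, so $X/I\in U^\perp$. As $X\in{}^\perp(U^\perp)$, the projection $X\to X/I$ is zero. We thus obtain an exact sequence
  \begin{equation}\label{eq:res}
    0\to K\to U^n\xrightarrow{\ f\ } X\to 0.
  \end{equation}
  Here $K\in{}^\perp(U^\perp)$ because this subcategory is wide, and $K\in\TT_U$ because $\Hom(U,f)$ is surjective and $\Ext^1(U,U^n)=0$. So $K\in\CC_U$, and $\CC_U$ has enough $\Ext$-projectives.

  If $X$ is $\Ext$-projective in $\CC_U$, then \eqref{eq:res} splits; hence $\PP(\CC_U)=\add U$. Finally, $K$ is in turn a quotient of some $U^m$, so $X\in\ccok U$.
\end{proof}

To define the map $P$, we need to know that there are only finitely many indecomposable $\Ext$-projectives. This follows from the formula just proved.

\begin{proposition}\label{prop:finite}
  Let $\CC$ be CE-closed. Choose $U_1,\dots,U_r\in\PP(\CC)$ whose dimension vectors span the same subspace of $\mathbb{Q}^{|\Lambda|}$ as those of all objects of $\PP(\CC)$. Then $U:=U_1\oplus\dots\oplus U_r$ is rigid and $\PP(\CC)=\add U$.
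\end{proposition}
\begin{proof}
  Since $U\in\PP(\CC)$, it is rigid and $\add U\subseteq\PP(\CC)$. Let $X\in\PP(\CC)$. By Lemma \ref{lem:basic}(3) and the choice of $U$,
  \begin{equation}\label{eq:euler}
    \la X,Y\ra=0 \quad\text{for all } Y\in U^\perp.
  \end{equation}
  Let $Z$ be the image of a map $X\to Y$ with $Y\in U^\perp$. We have $\Hom(U,Z)=0$ since $Z\subseteq Y$, and $\Ext^1(U\oplus X,Z)=0$ since $Z$ is a quotient of $X\in\TT_{U\oplus X}$. Thus $Z\in U^\perp$ and $\ell\Hom(X,Z)=\la X,Z\ra=0$, which forces $Z=0$. This proves $\Hom(X,Y)=0$, and then \eqref{eq:euler} gives $\Ext^1(X,Y)=0$.

  So $X$ lies in ${}^\perp(U^\perp)\cap\TT_U=\ccok U$. It is $\Ext$-projective there because $\ccok U\subseteq\CC$. Hence $X\in\add U$ by Proposition \ref{prop:cok}.
\end{proof}

The last ingredient is needed only in the representation-finite case. It is known \cite[Corollary 3.15]{En18}, and we prove it by adapting the argument of \cite[Theorem 9]{GJ} for abelian categories.

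\begin{lemma}\label{lem:enough}
  An extension-closed subcategory of the form $\CC=\add G$ has enough $\Ext$-projectives.
\end{lemma}
\begin{proof}
  Let $\rad$ be the radical of the category $\CC$. It is nilpotent, since the radical of the artin algebra $\End(G)$ is. We claim that for each $X\in\CC$ and $m\geq1$ there is a surjection
  \[
    (p,g)\colon P\oplus X'\to X \quad\text{with } P\in\PP(\CC),\ X'\in\CC,\ g\in\rad^m,
  \]
  whose kernel lies in $\CC$. This suffices: for large $m$ we have $g=0$, so $p$ is surjective and $\Ker p\oplus X'\in\CC$.

  For $m=1$ we may assume that $X$ is indecomposable. If $X\in\PP(\CC)$, take $p=1_X$ and $X'=0$. Otherwise take $P=0$, and let $g$ be the surjection in a non-split sequence $0\to K\to X'\to X\to0$ with $K\in\CC$. To pass from $m$ to $m+1$, apply the case $m=1$ to $X'$ to get $(p',g')\colon P'\oplus X''\to X'$, and use
  \[
    (p,gp',gg')\colon P\oplus P'\oplus X''\to X.
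  \]
  This map is surjective, and its kernel is an extension of $\Ker(p,g)$ by $\Ker(p',g')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For $U\in\rigid\Lambda$, Proposition \ref{prop:cok} gives $\ccok U\in\icep\Lambda$ and $P(\ccok U)\cong U$. Conversely, let $\CC$ be CE-closed with enough $\Ext$-projectives. By Proposition \ref{prop:finite}, the rigid module $P(\CC)$ exists. Applying the definition of enough $\Ext$-projectives twice gives $\CC\subseteq\ccok P(\CC)$, and closure under cokernels gives the other inclusion. This proves (1), and (2) follows from Proposition \ref{prop:cok}.

  If $\Lambda$ is representation-finite, then every CE-closed subcategory has enough $\Ext$-projectives by Lemma \ref{lem:enough}. Thus (3) follows from (2), because torsion classes in wide subcategories are ICE-closed.
\end{proof}

\section{Relation to earlier proofs}\label{sec:4}
Two facts on which the first proof in \cite{En} rests were not used above. They now come out as consequences. The first is \cite[Lemma 3.2]{En}, and the second is classical \cite{Bo,HR}.

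\begin{corollary}
  For a rigid module $U$, the following hold.
  \begin{enumerate}
    \item $\add U$ is closed under images.
    \item $|U|\leq|\Lambda|$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) The image $I$ of a map in $\add U$ lies in $\ccok U$, which is ICE-closed. Since $I$ embeds in some $U^n$ and $\Ext^2=0$, we have $\Ext^1(I,\ccok U)=0$. Thus $I\in\PP(\ccok U)=\add U$.

  (2) Apply Proposition \ref{prop:finite} to $\ccok U$, choosing the $U_i$ indecomposable with linearly independent dimension vectors. Then $|U|=r\leq|\Lambda|$.
\end{proof}

\begin{remark}
  The closest earlier argument is the second proof in \cite[Section 5]{En}. It orders the summands of $U$ into an exceptional sequence \cite{HR}, deduces from \cite{CB,Ri} that ${}^\perp(U^\perp)\simeq\modu\Gamma$ with $\Gamma$ hereditary and $|\Gamma|=|U|$, recognizes $U$ as a tilting $\Gamma$-module by counting summands, and quotes the description of the torsion class of a tilting module. The formula in Proposition \ref{prop:cok} can be extracted from those steps. Here it is proved directly and replaces all of them. We neither need nor reprove the equivalence with $\modu\Gamma$.

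  The proof of Proposition \ref{prop:cok} is modelled on the usual trace argument which shows that a tilting module $T$ generates every $X$ with $\Ext^1(T,X)=0$; see \cite{Bo,HR}. That argument needs to know that the cokernel of the trace, which lies in $T^\perp$, is zero. For a rigid module $U$, the condition $X\in{}^\perp(U^\perp)$ supplies exactly this. Lemma \ref{lem:basic}(2) is due to Geigle and Lenzing \cite[Proposition 1.1]{GL}, and bounding the number of summands of a rigid module by means of dimension vectors goes back to \cite{HR}.
\end{remark}

\begin{remark}
  Parts of Theorem \ref{thm:main} are known in greater generality. Stanley and van Roosmalen \cite[Proposition 3.2, Corollary 3.5]{SvR} showed that a CE-closed subcategory of any hereditary abelian category is closed under images, and is closed under quotients inside its wide closure. They start from a subcategory which is already CE-closed, whereas for $\ccok U$ this is the point to be proved. Enomoto and Sakai \cite{ES} showed that ICE-closed subcategories of any abelian length category are torsion classes in wide subcategories.

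  The bijection itself has been extended beyond hereditary algebras in three ways: to wide $\tau$-tilting modules \cite{ES}, to $\tau$-rigid modules and $2$-fold torsion classes \cite{Uc}, and through the category of morphisms between projectives \cite{HNW}. The first two build on $\tau$-tilting theory, and the third carries the first proof of \cite{En} over to an exact category. We make no claim about these more general settings.
\end{remark}

\end{document}
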